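# Complete Classification of Residual Symmetries, Bäcklund Transformations and Kink Interaction Solutions of the (2+1)-Dimensional Burgers Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The (2+1)-dimensional Burgers equation is prolonged by any number $N$ of singular manifold functions, and the symmetries of all orders of the prolonged system are determined. They form the direct sum of a matrix Weyl algebra modulo scalars and a Virasoro-type algebra with two arbitrary functions of time. All nondegenerate Bäcklund transformations given by finite-order formulas in these variables, with the independent variables fixed, are also found. In the parabolic case, every smooth solution that exists for all negative times and obeys an Osgood growth bound is proved to be a superposition of kinks over a (1+1)-dimensional background. The Osgood condition is sharp.

## I. Introduction

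Integrable equations model nonlinear waves in fluids, plasmas and optics. Their exact solutions can be constructed by Darboux and Bäcklund transformations (BTs), Painlevé analysis [1] and symmetry reduction [2]. These constructions usually start from an ansatz, and they leave open whether further symmetries, transformations and solutions exist.

The residual symmetry method is an example. The residue of a truncated Painlevé expansion is a nonlocal symmetry [3]. It becomes local when the singular manifold function is adjoined to the unknowns, and its flow is then a BT. Together with the related tanh expansion, this method has produced interaction solutions for many models.

We study the question of completeness for the (2+1)-dimensional Burgers equation
$$u_t=uu_y+avu_x+bu_{yy}+abu_{xx},\qquad u_x=v_y,\qquad ab\ne0. \tag{1}$$
This system comes from a Painlevé classification [4], and Tang and Lou [5] found its variable separation solutions and Y-shaped fusion. Liu, Yu and Ren [6] localized one residual symmetry. They computed the point symmetries of the prolonged system, which contain eight constants and one arbitrary function, and obtained BTs and fusing kinks. The strongest later result known to us is [7], where $N$ residual symmetries are localized and integrated to an $N$-th BT in determinant form. To our knowledge, the higher symmetries, the BTs and the nonsingular solutions of (1) have not been classified.

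Several ingredients below have earlier sources. The Cole–Hopf substitution is classical. The generalized symmetries of the (1+1)-dimensional Burgers equation were described by a Weyl algebra in [8]. The Schrödinger–Virasoro algebra acts on (1+1)-dimensional Schrödinger operators [9], and the Kadomtsev–Petviashvili (KP) hierarchy has symmetries with arbitrary functions [10]. Positive ancient solutions of the heat equation are Laplace integrals [11], which gives the bounded entire solutions of the (1+1)-dimensional Burgers equation [12]. Related representations are known for autonomous or periodic operators [13] and for product domains [14]. What distinguishes (1) is that its linearization contains an arbitrary potential $q(x,t)$, which is itself an unknown.

Section II determines all symmetries of the prolonged system for every $N$ (Theorem 1). Section III classifies the BTs (Theorem 2) and the nonsingular interaction solutions (Theorem 3). Section IV discusses the scope of the results.

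## II. Localization and classification of the residual symmetries of the Burgers equation

The rescaling $(t,u,v)\to(bt,u/b,v/b)$ sets $b=1$, which we assume from now on. The truncated Painlevé expansion $(u+2f_y/f,\ v+2f_x/f)$ solves (1) when
$$Mf=0,\qquad M=\partial_t-\partial_y^2-a\partial_x^2-u\partial_y-av\partial_x. \tag{2}$$
Its residue $(2f_y,2f_x)$ is the residual symmetry [6]. Let $\mathcal E_N$, $N\ge0$, denote (1) together with $N$ solutions $f_1,\dots,f_N$ of (2). Put $f_0=1$.

The second equation of (1) allows us to write
$$u=2\psi_y/\psi,\qquad v=2\psi_x/\psi,\qquad \psi>0. \tag{3}$$
The first then says that $q=(\psi_t-\psi_{yy}-a\psi_{xx})/\psi$ is independent of $y$. With $\psi^\alpha=f_\alpha\psi$, the system $\mathcal E_N$ becomes
$$L\psi^\alpha=0\quad(0\le\alpha\le N),\qquad L=L_1-\partial_y^2,\qquad L_1=\partial_t-a\partial_x^2-q(x,t), \tag{4}$$
and $M=\psi^{-1}L\psi$. The potential $\psi$ is fixed up to a factor $\lambda(t)$, which adds $\lambda'/\lambda$ to $q$.

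Free coordinates on the jets of (4) are
$$t,\quad x,\quad y,\quad \psi^\alpha_{ij}=\partial_x^i\partial_y^j\psi^\alpha,\quad q_{ik}=\partial_x^i\partial_t^kq.$$
A *differential function* is a smooth function of finitely many of them, defined on a product of open intervals. Operators act on such functions through the total derivatives $D_t,D_x,D_y$. We use the following notation.

- $\mathcal Q$ is the ring of differential functions of $t,x,q_{ik}$ only.
- An *$x$-operator* is a polynomial in $D_x$ with coefficients in $\mathcal Q$.
- $d$ is the exterior differential in the variables $\psi^\alpha_{ij}$ only.
- $\mathcal W$ is the real Weyl algebra generated by $D_y$ and $G=y+2tD_y$. It commutes with $L$ and with all $x$-operators.

A differential function is *local* if it is expressed through $t,x,y,u,v,f_j$ and their derivatives. Because of the freedom $\lambda(t)$, a local function does not depend on $q_{00}=q$. The derivative $q_x$ is local, since
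$$2q_x=v_t-v_{yy}-uv_y-av_{xx}-avv_x.$$

The linearized equations of $\mathcal E_N$ are
$$\begin{gathered}D_x\sigma^u=D_y\sigma^v,\qquad D_t\sigma^u=D_y\left(D_y\sigma^u+aD_x\sigma^v+u\sigma^u+av\sigma^v\right),\\ M\sigma^{f_j}=f_{j,y}\sigma^u+af_{j,x}\sigma^v.\end{gathered} \tag{5}$$
Their local solutions are the generalized symmetries of $\mathcal E_N$. We solve (5) among all differential functions, using three lemmas.

**Lemma 1.** *If $D_yF=0$, then $F\in\mathcal Q$. If $D_xA=D_yB$, then $A=D_y\theta$ and $B=D_x\theta+g$ for a differential function $\theta$ and some $g\in\mathcal Q$.*

*Proof.* We use the usual argument for the variational complex [2], with the $q_{ik}$ as parameters. The operators $D_x,D_y$ act on forms and commute with $d$.

The operator $D_y$ is injective on forms of positive degree. Indeed, let $d\psi^\alpha_{im}$ occur in $\omega$ with $m$ maximal. The contraction of $D_y\omega$ with $\partial/\partial\psi^\alpha_{i,m+1}$ equals the nonzero contraction of $\omega$ with $\partial/\partial\psi^\alpha_{im}$. Hence $D_yF=0$ gives $dF=0$ and then $\partial F/\partial y=0$.

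By induction on the order, every one-form is uniquely a finite sum $\sum D_x^iD_y^j(c_{\alpha ij}\,d\psi^\alpha)$. So the one-forms are a free module over $\mathbb R[D_x,D_y]$. The relation $D_x\,dA=D_y\,dB$ therefore gives $dA=D_y\omega$ and $dB=D_x\omega$ for some one-form $\omega$.

Since $D_y\,d\omega=0$, we have $d\omega=0$, and $\omega=d\theta$ by the Poincaré lemma. Now $A-D_y\theta$ is independent of the $\psi^\alpha_{ij}$. Adding a $y$-primitive of it to $\theta$ gives $A=D_y\theta$. Then $D_y(B-D_x\theta)=0$. ∎

For $g,\tilde q\in\mathcal Q$, put $\tilde L_1=D_t-aD_x^2-2agD_x-\tilde q$ and $\tilde L=\tilde L_1-D_y^2$.

**Lemma 2.** *Suppose $\tilde L\Phi=\sum_\alpha S_\alpha\psi^\alpha$ with $x$-operators $S_\alpha$. Then $\Phi$ is a finite sum*
$$\Phi=\sum_{\alpha,k,l}R_{\alpha kl}\,G^kD_y^l\psi^\alpha+\Phi_*, \tag{6}$$
*where $d\Phi_*=0$, $\tilde L\Phi_*=0$, and the $R_{\alpha kl}$ are $x$-operators. The operator $\tilde L_1R_{\alpha kl}-R_{\alpha kl}L_1$ equals $S_\alpha$ for $k=l=0$ and vanishes otherwise.*

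*Proof.* Fix $\alpha,\beta$ and form the polynomial
$$\mathsf HF=\sum\frac{\partial^2F}{\partial\psi^\alpha_{ij}\,\partial\psi^\beta_{kl}}\,\xi^i\eta^j\xi'^k\eta'^l.$$
The total derivatives of the $\psi^\alpha_{ij}$ are linear in these variables. Hence
$$\mathsf HD_xF=(D_x+\xi+\xi')\mathsf HF,\qquad \mathsf HD_yF=(D_y+\eta+\eta')\mathsf HF,$$
and $\mathsf HD_tF=(\eta^2+a\xi^2+\eta'^2+a\xi'^2)\mathsf HF$ plus terms of degree at most $\deg\mathsf HF$.

If $\mathsf H\Phi$ had a nonzero top homogeneous part $B$, the top part of $\mathsf H\tilde L\Phi$ would be $-2(\eta\eta'+a\xi\xi')B\ne0$. But $\mathsf H\tilde L\Phi=0$. Thus $\Phi=\sum A_\alpha\psi^\alpha+\Phi_*$, where the $A_\alpha$ are operators in $D_x,D_y$, and neither their coefficients nor $\Phi_*$ depend on the $\psi^\alpha_{ij}$. Separating these variables gives $\tilde L\Phi_*=0$ and $\tilde LA_\alpha-A_\alpha L=S_\alpha$.

Write $A_\alpha=\sum_jB_jD_y^j$, where the $B_j$ are operators in $D_x$. For $j\ge1$, the coefficient of $D_y^j$ in the last equation gives
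$$2\partial_yB_{j-1}=\tilde L_1B_j-B_jL_1-\partial_y^2B_j.$$
By downward induction, every $B_j$ is polynomial in $y$. Since $G^kD_y^l=y^kD_y^l$ plus terms of lower degree in $y$, there is a unique expansion $A_\alpha=\sum R_{\alpha kl}G^kD_y^l$. Finally,
$$\tilde LA_\alpha-A_\alpha L=\sum(\tilde L_1R_{\alpha kl}-R_{\alpha kl}L_1)G^kD_y^l,$$
and uniqueness of the expansion proves the claim. ∎

For an $x$-operator $R=\sum_{i=0}^mr_iD_x^i$, the Leibniz rule gives $[L_1,R]=\sum_kC_kD_x^k$ with
$$C_k=D_tr_k-aD_x^2r_k-2aD_xr_{k-1}+\sum_{i>k}\binom ik r_i\,q_{i-k,0}. \tag{7}$$
Note also that if $F\in\mathcal Q$ and $D_xF$ is free of the $q_{ik}$, then so is $F$. To see this, consider the largest index $i$ occurring in $F$.

**Lemma 3.** *(a) An $x$-operator $R$ with $\tilde L_1R=RL_1$ has order zero.*

*(b) A differential function satisfies $L\Phi=0$ if and only if $\Phi=\sum_\alpha P_\alpha\psi^\alpha$ with $P_\alpha\in\mathcal W$.*

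*Proof.* (a) Suppose the order is $m\ge1$. Where $r_m\ne0$, replace $R$ by $r_m^{-1}R$ and $\tilde L_1$ by $r_m^{-1}\tilde L_1r_m$. We may thus assume $r_m=1$. The equation reads
$$[L_1,R]=(2agD_x+\tilde q-q)R.$$
Its two highest coefficients give $g=0$ and $\tilde q-q=-2aD_xr_{m-1}$. The others give $C_k=-2ar_kD_xr_{m-1}$ for $k<m$.

These equations express each $D_tr_k$ through $r_0,\dots,r_{m-1},q$ and their $x$-derivatives. Suppose some $r_k$ depends on some $q_{is}$, and choose $s$ maximal among all of them. Then $D_tr_k$ depends on $q_{i,s+1}$, whereas the expression for it does not. So all $r_k$ depend only on $x,t$. The equation for $k=m-1$ then contains $q$ only in the term $mq_x$, which is impossible.

(b) Apply Lemma 2 and part (a) with $\tilde L=L$. The $R_{\alpha kl}$ are functions commuting with $L_1$, so they are constants by (7). The argument with maximal $s$, applied to $D_t\Phi_*=(D_y^2+aD_x^2+q)\Phi_*$, shows that $\Phi_*$ is free of the $q_{ik}$. Differentiating this equation with respect to $q$ gives $\Phi_*=0$. The converse holds because $\mathcal W$ commutes with $L$. ∎

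To state the classification, take smooth functions $X,T,Z$ of $t$ and set
$$\begin{gathered}R=ZD_x^3+r_2D_x^2+r_1D_x,\\ r_2=aT+\frac{Z'x}{2a},\qquad r_1=X+\frac{T'x}{2}+\frac{Z''x^2}{8a^2}+\frac{3Zq}{2a},\\ 2ag=D_tr_1-aD_x^2r_1+2r_2q_x+3Zq_{xx}.\end{gathered} \tag{8}$$

**Theorem 1.** *For every $N\ge0$, the solutions of (5) are exactly*
$$\begin{gathered}\sigma^u=2D_y\Theta_0,\qquad \sigma^v=2D_x\Theta_0+2g,\qquad \sigma^{f_j}=\Theta_j-f_j\Theta_0,\\ \Theta_\alpha=\psi^{-1}\Big(R\psi^\alpha+\sum_\beta P_{\alpha\beta}\psi^\beta\Big),\end{gathered} \tag{9}$$
*where $R,g$ are given by (8) and $P$ is an $(N+1)\times(N+1)$ matrix over $\mathcal W$. The functions $X,T,Z$ are unique, and $P$ is unique up to adding a real multiple of the identity.*

*The solution (9) is local if and only if $Z=0$. The Lie algebra of generalized symmetries of $\mathcal E_N$ is isomorphic to the direct sum*
$$\big(\mathfrak{gl}_{N+1}(\mathcal W)/\mathbb R\big)\ \oplus\ \big\{T(t)\partial_t+\big(X(t)+\tfrac12T'(t)x\big)\partial_x\big\}.$$

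*Proof.* By Lemma 1, the first equation of (5) gives $\sigma^u=2D_y\theta$ and $\sigma^v=2D_x\theta+2g$ with $g\in\mathcal Q$. The second becomes $D_y(M\theta-agv)=0$. Hence $M\theta=agv+r$ with $r\in\mathcal Q$.

Put $\Phi^0=\psi\theta$ and $\Phi^j=\psi(f_j\theta+\sigma^{f_j})$. Since
$$M(f_j\theta)=f_jM\theta-2f_{j,y}D_y\theta-2af_{j,x}D_x\theta,$$
the system (5) is equivalent to
$$L\Phi^\alpha=(2agD_x+r)\psi^\alpha,\qquad 0\le\alpha\le N. \tag{10}$$
Lemma 2, applied to $\Phi^0$ with $\tilde L=L$, provides an $x$-operator $R$ with $[L_1,R]=2agD_x+r$. Then $L(\Phi^\alpha-R\psi^\alpha)=0$ for every $\alpha$. By Lemma 3(b), $\Phi^\alpha=R\psi^\alpha+\sum_\beta P_{\alpha\beta}\psi^\beta$ with $P_{\alpha\beta}\in\mathcal W$. Conversely, any such $R$ and $P$ solve (10).

It remains to solve $C_k=0$ for all $k\ge2$. Suppose $R$ has order $m\ge4$. The equations $C_{m+1}=C_m=C_{m-1}=0$ show successively that $r_m=Z(t)$, that $r_{m-1}$ depends only on $x,t$, and that $r_{m-2}-mZq/(2a)$ depends only on $x,t$. Thus $C_{m-2}=0$ reads
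$$2aD_xr_{m-3}=\frac{m}{2a}Zq_{01}+(\text{a function of }t,x,q_{i0}).$$
The Euler operator $\sum_i(-D_x)^i\partial/\partial q_{i1}$ annihilates total $x$-derivatives. Applying it gives $Z=0$, a contradiction. So $m\le3$.

The change $(\theta,g)\to(\theta-r_0,\ g+D_xr_0)$ leaves the symmetry unchanged, so we may take $r_0=0$. Now $C_4=C_3=C_2=0$ and $C_1=2ag$ give (8). This proves (9).

If (9) vanishes, then $\Theta_0\in\mathcal Q$ and $P+RI=\Theta_0I$. As $R$ has no term of order zero, $R=0$ and $P$ is a real scalar. This proves uniqueness.

We have $\partial\sigma^u/\partial q=3Zu_x/(2a)$, so locality requires $Z=0$. The contribution of $P$ is always local, because $\psi^{-1}D_y\psi=D_y+u/2$ as operators. For $Z=0$ and $P=0$, formula (9) becomes
$$\begin{aligned}\sigma^z&=T(z_t-z_{yy}-uz_y)+\big(X+\tfrac12T'x\big)z_x\qquad(z=u,f_1,\dots,f_N),\\ \sigma^v&=T(v_t-v_{yy}-uv_y)+\big(X+\tfrac12T'x\big)v_x+\frac{T'v}{2}+\frac{T''x}{2a}+\frac{X'}{a},\end{aligned} \tag{11}$$
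which is local.

To find the brackets, lift the symmetries to $\Psi=(\psi^0,\dots,\psi^N)^{\mathsf T}$. A matrix $P$ acts by $\delta\Psi=P\Psi$, $\delta q=0$. The symmetry (11) acts by $\delta\Psi=\hat R\Psi$, $\delta q=[L_1,\hat R]\in\mathcal Q$, where
$$\hat R=R+Tq+\frac{T''x^2}{8a}+\frac{X'x}{2a}.$$
Up to sign, the first family has the matrix commutator as its bracket. It commutes with the second family because $[P,\hat R]=0$.

The bracket of two members of the second family acts on $\Psi$ by a scalar $x$-operator, so it again has the form (11). To identify it, restrict to the invariant set of solutions with $u=0$ and arbitrary $v(x,t)$. There (11) is the characteristic of a point vector field projecting to $T\partial_t+(X+\frac12T'x)\partial_x$. This gives the stated bracket. ∎

The symmetries fall into four classes.

(i) *Residual and Möbius symmetries.* Constant matrices give $\mathfrak{sl}_{N+1}(\mathbb R)$. The matrix unit $E_{0j}$ gives $\sigma^u=2f_{j,y}$, $\sigma^v=2f_{j,x}$, $\sigma^{f_i}=-f_if_j$.

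(ii) *Higher symmetries.* Nonconstant entries of $P$ give symmetries of arbitrarily high order. For $A\in\mathcal W$ and $j\ge1$, the matrix $AE_{0j}$ has square zero, so its flow is explicit:
$$\begin{gathered}\hat u=u+2D_y\ln\Delta,\qquad \hat v=v+2D_x\ln\Delta,\qquad \hat f_i=f_i/\Delta,\\ \Delta=1+\epsilon\,\psi^{-1}A(\psi f_j).\end{gathered} \tag{12}$$
For $A=1$ this is the finite transformation of [6]. (In Theorem 2 of the preprint version, the increments of $u,v$ carry an extra factor $2b$.)

(iii) *Virasoro symmetries.* Formula (11) is a symmetry for every $T(t)$, whereas the point symmetries in [6] allow only quadratic $T$. The latter are recovered by combining $T=1,t,t^2$ with the scalar matrices $P=D_y^2,\ \frac12GD_y,\ \frac14G^2$, respectively. The other point symmetries in [6] come from $X$, from $P=D_y$ and $P=G$, and from class (i).

(iv) *KP flows.* Admitting the potential $\psi$ adds exactly the family $Z(t)$. For $Z=1$ and $X=T=0$, it moves $q$ by
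$$\delta q_x=\Big(\frac14q_{xxx}+\frac{3}{2a}qq_x\Big)_x+\frac{3}{4a^2}q_{tt}.$$
This is the KP equation with $t$ as the transverse variable.

## III. Bäcklund transformations and interaction solutions of the Burgers equation

By a BT we mean a pair of differential functions $(\tilde u,\tilde v)$ that satisfies (1) as a consequence of (4). No form is prescribed for the pair, and its order is arbitrary. We call it *nondegenerate* at a point if $d\tilde u\ne0$ there. If $d\tilde u\equiv0$, then $D_y\,d\tilde v=0$ and so $d\tilde v\equiv0$. In that case the new solution depends on the seed only through $q$.

**Theorem 2.** *Near any point where it is nondegenerate, a BT has the form*
$$\tilde u=2D_y\ln|\Phi|,\qquad \tilde v=2D_x\ln|\Phi|,\qquad \Phi=\sum_{\alpha=0}^NP_\alpha\psi^\alpha,\quad P_\alpha\in\mathcal W. \tag{13}$$
*Every such formula is a BT where $\Phi\neq0$. The differential functions solving (2) for $(\tilde u,\tilde v)$ are exactly $\tilde f=\Phi^{-1}\sum_\alpha P'_\alpha\psi^\alpha$ with $P'_\alpha\in\mathcal W$.*

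*Proof.* By Lemma 1, $\tilde u=2D_y\theta$ and $\tilde v=2D_x\theta+2g$ with $g\in\mathcal Q$. The first equation of (1) says that $D_y$ annihilates
$$\tilde q=D_t\theta-D_y^2\theta-(D_y\theta)^2-aD_x^2\theta-a(D_x\theta)^2-2agD_x\theta.$$
Hence $\tilde q\in\mathcal Q$ and $\tilde Le^\theta=0$. By Lemmas 2 and 3(a), $e^\theta$ has the form (6), with all $R_{\alpha kl}$ functions in $\mathcal Q$.

If these functions all vanished at the given point, then $de^\theta$ and $dD_ye^\theta$ would vanish there, and so would $d\tilde u$. So one of them, say $r$, is nonzero nearby. The relation $\tilde L_1=rL_1r^{-1}$ gives $g=-D_xr/r$ and $L(e^\theta/r)=0$. Lemma 3(b) now yields (13) with $\Phi=e^\theta/r$.

The converse follows from (3) and (4). Finally, Eq. (2) for $\tilde f$ is $L(\Phi\tilde f)=0$, and Lemma 3(b) applies again. ∎

Constant $P_\alpha$ give the *$N$-fold residual BT*
$$\Phi=\psi\Big(1+\sum_{j=1}^Nc_jf_j\Big),$$
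which is the flow of the superposed residual symmetries considered in [7]. The tanh expansion of [6] is the case $N=1$. Indeed, with $f_1=e^{-2\vartheta}$ one has $2\partial_y\ln(1+f_1)=2(\tanh\vartheta-1)\vartheta_y$.

It was observed in [6] that this BT adds a soliton to a seed. We now prove a converse: under a sharp growth bound, adding kinks accounts for all nonsingular ancient solutions.

Let $a,b>0$. After the further rescaling $(x,v)\to(x/\sqrt a,\sqrt a\,v)$, we have $a=b=1$. Put $I=(-\infty,t_*)$ with $t_*\le\infty$, and $\rho=(1+x^2+y^2)^{1/2}$. Let $\Lambda:[1,\infty)\to[1,\infty)$ be smooth and nondecreasing. We consider smooth real solutions on $\mathbb R^2\times I$ such that, for each compact interval $J\subset I$ and some $C_J\geq0$,
$$xv+yu\le C_J\,\rho\,\Lambda(\rho)\qquad\text{on }\mathbb R^2\times J. \tag{14}$$
The choice $\Lambda=\rho$ covers all solutions of at most linear growth. The potential $\psi$ exists globally, and no condition is imposed on $q$.

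**Theorem 3.** *(a) Suppose $\int_1^\infty d\rho/\Lambda=\infty$. Every smooth solution satisfying (14) is given by (3) with*
$$\psi(x,y,t)=\int_{\mathbb R}e^{ky+k^2t}\,\phi_k(x,t)\,\mu(dk). \tag{15}$$
*Here $\mu$ is a probability measure, and the $\phi_k$ are strictly positive solutions, measurable in $k$, of the single equation*
$$\phi_t=\phi_{xx}+q(x,t)\phi. \tag{16}$$
*The measures $\phi_k(x,t)\mu(dk)$ are determined by $\psi$.*

*(b) Conversely, for any smooth $q$, every locally integrable function of the form (15) gives a smooth solution of (1) on $\mathbb R^2\times I$.*

*(c) If $\int_1^\infty d\rho/\Lambda<\infty$, there is a smooth stationary solution satisfying (14) that is not of the form (15).*

Call a function $E$ on $\mathbb R$ *exponentially convex* if all finite matrices $(E(y_i+y_j))$ are positive semidefinite. We use the Bernstein–Widder theorem [15]: a continuous exponentially convex function equals $\int e^{ky}m(dk)$ for a unique finite positive measure $m$.

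*Proof. Step 1: a barrier.* This step follows Khas'minskii's nonexplosion test [16]. Fix $J=[s,t_1]\subset I$ and put
$$K(\rho)=\int_1^\rho\frac{d\rho'}{\Lambda(\rho')},\qquad W=K(\rho)+(2+C_J)(t-s).$$
We have $(\partial_x^2+\partial_y^2)\rho\le2$, $\Lambda\ge1$ and $\Lambda'\ge0$. Together with (14), these give $MW\ge0$.

Let $n\geq2$, and let $F\le1$ be continuous on $\{\rho\le n\}\times J$, with $MF=0$ for $t>s$ and $F=0$ at $t=s$. The maximum principle gives
$$F\le W/K(n). \tag{17}$$
In case (a), the right side tends to zero at each fixed point as $n\to\infty$.

*Step 2: exponential convexity in $y$.* Choose a smooth cutoff $0\le\chi_n\le1$ that equals one on $\{\rho\le n\}$ and is supported in $\{\rho<n+1\}$. For each $\eta$, let $h_n(x,\eta,t)\ge0$ solve (16) on $|x|<n+1$, $t>s$, with zero boundary values and initial value $\chi_n(x,\eta)\psi(x,\eta,s)$. It vanishes for $|\eta|\geq n+1$. Define
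$$\psi_n(x,y,t)=\int\frac{e^{-(y-\eta)^2/4(t-s)}}{\sqrt{4\pi(t-s)}}\,h_n(x,\eta,t)\,d\eta.$$
Then $L\psi_n=0$ in the strip $|x|<n+1$, with initial value $\chi_n\psi$ and zero boundary values. Also $\psi_n\to0$ as $|y|\to\infty$, uniformly in $x$ and $t\in J$.

Since $q$ is bounded on the strip for $t\in J$, the maximum principle gives $0\le\psi_n\le\psi$. Applying (17) to $F=1-\psi_n/\psi$ shows that $\psi_n\to\psi$ pointwise.

As a function of $y$, $e^{y^2/4(t-s)}\psi_n$ is a positive superposition of the exponentials $e^{y\eta/2(t-s)}$. It is therefore exponentially convex, and this property survives pointwise limits. Letting $n\to\infty$ and then $s\to-\infty$, we find that $\psi(x,\cdot,t)$ is exponentially convex. Hence
$$\psi(x,y,t)=\int e^{ky}\,m_{x,t}(dk)$$
for unique positive measures $m_{x,t}$. They depend weakly continuously on $(x,t)$, by the continuity theorem for Laplace transforms.

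*Step 3: the equation for each $k$.* Choose a continuous $w(x,t)>0$ with $\iint w\,\psi(x,0,t)\,dx\,dt=1$. Disintegrate the probability measure $w\,m_{x,t}(dk)\,dx\,dt$ over its $k$-marginal $\mu$, and divide by $w$. This gives
$$m_{x,t}(dk)\,dx\,dt=\nu_k(dx\,dt)\,\mu(dk)$$
with nonzero positive Radon measures $\nu_k$.

Test $L\psi=0$ against $\zeta\in C_c^\infty(\mathbb R\times I)$. For every $y$ we obtain
$$\int e^{ky}\Big[\int\big(\zeta_t+\zeta_{xx}+(q+k^2)\zeta\big)\,d\nu_k\Big]\mu(dk)=0.$$
The integrals converge absolutely, because $\psi$ and $\psi_{yy}$ are locally bounded. By uniqueness of the Laplace transform, the bracket vanishes for $\mu$-almost every $k$.

Taking a countable dense family of test functions, we see that almost every $e^{-k^2t}\nu_k$ solves (16) in the sense of distributions. By parabolic regularity it has a smooth density $\phi_k\ge0$, not identically zero. Thus (15) holds almost everywhere.

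For solutions of $Lh=0$, interior estimates bound each $C^m$ norm on a compact set by the $L^1$ norm on a neighbourhood. So a locally integrable integral (15) converges absolutely in every local $C^m$ norm. This proves (b) and shows that (15) holds everywhere. It also shows that the part $\psi_A$ of the integral over a Borel set $A$ is a smooth solution.

*Step 4: positivity.* For $s\in I$, let $A_s=\{k:\phi_k(\cdot,s)\equiv0\}$. Applying (17) to $F=\psi_{A_s}/\psi$ gives $\psi_{A_s}=0$ for $t\ge s$. By the strong maximum principle, a nonnegative solution that vanishes at one point vanishes at all earlier times. Hence $\psi_{A_s}\equiv0$ and $\mu(A_s)=0$.

By the same principle, if $\phi_k$ has a zero, then $k\in A_s$ for some rational $s$. So almost every $\phi_k$ is strictly positive. This completes (a).

*Step 5: sharpness.* The construction follows Feller's explosion test. Put $\langle x\rangle=(1+x^2)^{1/2}$ and $v_0(x)=x\Lambda(\langle x\rangle)/\langle x\rangle$. This function is smooth, odd and increasing, and $\int_1^\infty dx/v_0<\infty$ in case (c). The pair $(0,v_0)$ solves (1).

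Let $F$ be the even solution of $F''+v_0F'=F$ with $F(0)=1$, and let $V'=v_0$. For $x\ge0$,
$$F'(x)=\int_0^xe^{V(\xi)-V(x)}F(\xi)\,d\xi.$$
Hence $F$ increases, and $0\le F'\le EF$ with $E(x)=\int_0^xe^{V(\xi)-V(x)}d\xi$. The inequality $V(x)-V(\xi)\ge v_0(\xi)(x-\xi)$ and Fubini's theorem give
$$E\le1+\frac1{v_0(1)},\qquad \int_0^\infty E\,dx\le1+\frac1{v_0(1)}+\int_1^\infty\frac{d\xi}{v_0(\xi)}<\infty.$$
Thus $F$ and $F'$ are bounded.

The function $f=F(x)\sin y$ solves (2) for the seed $(0,v_0)$. For small $\epsilon\ne0$, the residual BT gives the smooth solution
$$u=2\partial_y\ln(1+\epsilon f),\qquad v=v_0+2\partial_x\ln(1+\epsilon f).$$
Both $u$ and $v-v_0$ are bounded, so (14) holds. Here $u$ is periodic and nonconstant in $y$. On the other hand, (15) forces $u_y\ge0$, by the Cauchy–Schwarz inequality $\psi\psi_{yy}\geq\psi_y^2$. This proves (c). ∎

The number of interacting kinks can be read off at a single point. Define the differential polynomials
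$$H_n=\det\big[(D_y+u/2)^{i+j}\,1\big]_{i,j=0}^n,\qquad\text{so that}\quad H_1=u_y/2.$$

**Corollary.** *Under the hypotheses of Theorem 3(a), the following hold.*

*(i) Either $u$ is constant, or $u_y>0$ everywhere. The limits of $u$ as $y\to-\infty$ and $y\to+\infty$ are $2\inf\operatorname{supp}\mu$ and $2\sup\operatorname{supp}\mu$, independently of $x$ and $t$.*

*(ii) Every $H_n$ is nonnegative. The polynomial $H_{N+1}$ vanishes at one point if and only if it vanishes everywhere, and this happens exactly when $\operatorname{supp}\mu$ has at most $N+1$ points. The solution is then an at most $N$-fold residual BT of a seed with constant $u$.*

*(iii) The solution is a limit, locally uniformly with all derivatives, of such finite residual BTs.*

*Proof.* Let $\pi=\psi^{-1}e^{ky+k^2t}\phi_k\,\mu(dk)$. At every point $(x,y,t)$ this is a probability measure equivalent to $\mu$, and
$$(D_y+u/2)^n1=\psi^{-1}\partial_y^n\psi=\int k^n\,d\pi.$$
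So $u/2$ is the mean of $\pi$ and $u_y/2$ is its variance. As $y\to\pm\infty$, the mean tends to the corresponding end of the support. This proves (i).

Next, $H_n$ is the Gram determinant of $1,k,\dots,k^n$ in $L^2(\pi)$. It vanishes exactly when the support has at most $n$ points. For atoms $k_0,\dots,k_N$, take the seed potential $e^{k_0y+k_0^2t}\phi_{k_0}$ and
$$f_j=e^{(k_j-k_0)y+(k_j^2-k_0^2)t}\,\phi_{k_j}/\phi_{k_0},\qquad c_j=\mu(\{k_j\})/\mu(\{k_0\}).$$
This proves (ii).

Finally, (15) converges absolutely in the local $C^\infty$ topology. By the Hahn–Banach theorem, it lies in the closed convex cone generated by its integrands. This proves (iii). ∎

The fusion solutions displayed in [6] have measures with at most three atoms. By part (i), no solution in this class has a nonconstant $u$ that is localized, bell-shaped or periodic in $y$.

Theorem 3 also integrates the Virasoro symmetries (11). Let $I=\mathbb R$ and let $u$ be bounded, so that $\mu$ has compact support. For an increasing diffeomorphism $\tau$ of $\mathbb R$, put $\beta=\tau''/(8\tau')$ and apply the (1+1)-dimensional action of [9] to each component:
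$$\phi_k\ \longmapsto\ e^{\beta x^2}\phi_k(\sqrt{\tau'}\,x,\tau).$$
The new functions all solve (16) with the potential $\tau'q(\sqrt{\tau'}\,x,\tau)+(\beta'-4\beta^2)x^2-2\beta$. By Theorem 3(b), they define another smooth solution for all times. For $\tau=t+\epsilon T$, the variation is $\hat R\phi_k$ with $X=0$, which is (11).

For example, a sum of exponentials with $c_j>0$ is carried to
$$\psi=e^{\beta x^2}\sum_jc_j\exp\big(k_jy+k_j^2t+l_j\sqrt{\tau'}\,x+l_j^2\tau\big).$$
This describes interacting kinks whose slopes vary with the arbitrary function $\tau'(t)$.

## IV. Conclusion and discussion

The three constructions of [6] have been extended to classifications. Theorem 1 lists the symmetries of every order for any number of singular manifold functions. It includes $N=0$, the Burgers equation itself. Theorem 2 lists all nondegenerate BTs built from those functions, with the residual, $N$-fold and tanh transformations as its constant-coefficient members. Theorem 3 reduces the nonsingular ancient solutions to a measure and positive solutions of one linear equation in $1+1$ dimensions, and it gives the exact growth threshold for this description.

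Theorems 1 and 2 hold for all real $a,b$ with $ab\ne0$. They do not cover further pseudopotentials, and Theorem 2 keeps $x,y,t$ fixed. Theorem 3 requires $a>0$. For $a<0$, the pair
$$u=F\big(y+x/\sqrt{-a}\big),\qquad v=u/\sqrt{-a}$$
solves (1) for every smooth $F$, so bounded solutions need not be monotone. Describing all nonsingular solutions in that case is left open.

## References

[1] J. Weiss, M. Tabor and G. Carnevale, J. Math. Phys. **24** (1983) 522.

[2] P. J. Olver, *Applications of Lie Groups to Differential Equations*, 2nd ed., Springer, 1993.

[3] S. Y. Lou, *Residual symmetries and Bäcklund transformations*, arXiv:1308.1140.

[4] K.-Z. Hong, B. Wu and X.-F. Chen, Commun. Theor. Phys. **39** (2003) 393.

[5] X.-Y. Tang and S.-Y. Lou, Chin. Phys. Lett. **20** (2003) 335.

[6] X.-Z. Liu, J. Yu and B. Ren, *Residual symmetry reductions and interaction solutions of (2+1)-dimensional Burgers equation*, arXiv preprint (2013); published with J.-R. Yang in Chin. Phys. B **24** (2015) 010203.

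[7] X.-Z. Liu et al., *New Bäcklund transformations of the (2+1)-dimensional Burgers system related to residual symmetry*, Eur. Phys. J. Plus **133** (2018), doi:10.1140/epjp/i2018-11925-0.

[8] D. R. Popovych, A. Bihlo and R. O. Popovych, *Generalized symmetries of Burgers equation*, arXiv:2406.02809.

[9] C. Roger and J. Unterberger, *The Schrödinger–Virasoro Lie group and algebra: from geometry to representation theory*, arXiv:math-ph/0601050.

[10] A. Yu. Orlov and P. Winternitz, arXiv:hep-th/9403005.

[11] D. V. Widder, Trans. Amer. Math. Soc. **109** (1963) 121; F. Lin and Q. S. Zhang, *On ancient solutions of the heat equation*, arXiv:1712.04091.

[12] T. Gallay and A. Scheel, *Viscous shocks and long-time behavior of scalar conservation laws*, arXiv:2306.13341, and references therein.

[13] Y. Pinchover, Proc. Amer. Math. Soc. **104** (1988) 507.

[14] M. Murata, Publ. RIMS Kyoto Univ. **26** (1990) 585.

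[15] D. V. Widder, *The Laplace Transform*, Princeton University Press, 1941, Chap. VI.

[16] R. Z. Khas'minskii, Theory Probab. Appl. **5** (1960) 179.
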